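\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\calC}{\mathcal C}
\newcommand{\calD}{\mathcal D}
\newcommand{\calF}{\mathcal F}
\newcommand{\calG}{\mathcal G}
\newcommand{\calH}{\mathcal H}
\newcommand{\calK}{\mathcal K}
\newcommand{\calL}{\mathcal L}
\newcommand{\calN}{\mathcal N}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\calX}{\mathcal X}
\newcommand{\calY}{\mathcal Y}
\newcommand{\frN}{\mathfrak N}
\newcommand{\la}{\lambda}
\newcommand{\adj}{{[*]}}
\newcommand{\oc}{{[\perp]}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
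\newcommand{\ran}{\operatorname{ran}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title[Polar decompositions in Pontryagin spaces]
{Polar Decompositions and the Pair $T^\adj T$, $TT^\adj$ in Pontryagin Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Necessary and sufficient conditions are given for a closed operator $T$ in a Pontryagin space to admit a polar
decomposition, and for two selfadjoint operators to be of the form $T^\adj T$ and $TT^\adj$. Nothing is assumed
about the range of $T$ or about the critical points. The same method decides unitary similarity of selfadjoint
operators of arbitrary multiplicity in Pontryagin spaces. It is shown that $T$ admits a polar decomposition if
and only if it is unitarily equivalent to $T^\adj$. The finite-dimensional criterion, unitary similarity of
$T^\adj T$ and $TT^\adj$, remains sufficient for all $T$ with given products precisely when zero is not a
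singular critical point of these products.
\end{abstract}

\maketitle

\section*{Introduction}
In the paper \cite{mrr} a conjecture of Kintzel was proved, according to which the following conditions on an
operator $T$ in a finite-dimensional Krein space are equivalent:
\begin{itemize}
\item[(p1)] $T$ admits a polar decomposition, i.e.\ $T=UA$ with $U$ unitary and $A$ selfadjoint;
\item[(p2)] $T=UT^\adj V$ with unitary operators $U$ and $V$;
\item[(p3)] $T^\adj T$ and $TT^\adj$ are unitarily similar.
\end{itemize}
The implications (p1)$\Rightarrow$(p2)$\Rightarrow$(p3) hold in every Krein space. In infinite dimensions the
two products were compared in \cite{rw}, and for locally definitizable operators in \cite{prw}. Their non-zero
spectra and their non-zero regular and singular critical points turned out to be the same. The point zero
behaves differently, and it is this point which makes (p1) difficult.

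In the present paper we settle the behaviour at zero for all closed operators in Pontryagin spaces. There are
two sections. The first one deals with a single selfadjoint operator. Its basic tool, Lemma \ref{l:balance},
tells when a solution of a system of quadratic equations in the spectral representation comes from a solution
in the Pontryagin space itself. It yields a criterion for unitary similarity of arbitrary selfadjoint operators
(Theorem \ref{t:similar}). Apart from the usual multiplicity data, the criterion asks for a point in an
explicit finite-dimensional space at which one integral converges and finitely many identities hold.

In the second section we obtain criteria of the same kind for the two main questions about $T^\adj T$ and
$TT^\adj$. Theorem \ref{t:pairs} describes the pairs of selfadjoint operators which arise as these products,
and Theorem \ref{t:polar} describes the operators which admit a polar decomposition. We then return to the
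three conditions above. By Theorem \ref{t:p2}, (p1) and (p2) are still equivalent. Theorem \ref{t:dichotomy}
determines exactly what remains of (p3). If zero is not a singular critical point of $T^\adj T$, then (p3)
implies (p1). If it is one, then the implication \emph{always} fails: arbitrarily close to any $T$ satisfying
(p3) there is an operator with the same two products and without a polar decomposition. The results on polar
decompositions also hold for bounded operators in Krein spaces, provided $(-\infty,0]$ is of type $\pi_+$ for
both products. The following example shows the obstruction in its simplest form.

\begin{ex}\label{e:one}
Let $\calK=\C\times\ell^2\times\C$ with the inner product
\begin{equation}\label{e:pi1}
[(a,x,b),(a',x',b')]=a\overline{b'}+\ip{x}{x'}+b\overline{a'},
\end{equation}
which has one negative square. With $s=(1/n)_{n=1}^\infty$ and termwise products of sequences put
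$$
T(a,x,b)=(\ip xs+ib,\;sx+bs,\;0).
$$
The adjoint is obtained by replacing $i$ by $-i$, and $S:=T^\adj T=TT^\adj$. The eigenspace of $S$ at $1/n^2$
is spanned by $e_n=(1,\delta_n,0)$, where $\delta_n$ is the $n$th unit vector, and $Te_n=e_n/n$. Suppose that
$T=UA$. Then $U$ commutes with $S$, so $Ue_n=u_ne_n$. Since $[e_n,e_n]=1$ and $[Ae_n,e_n]$ is real,
$u_n=\pm1$. Let $f=(0,0,1)$ and $Uf=(a,x,b)$. From $[Uf,Ue_n]=[f,e_n]=1$ we get $b+x_n=u_n$. Hence $b=\pm1$
and $x$ is real. But then $[Af,f]=[Tf,Uf]=ib+\ip sx$ is not real. Thus the compact normal operator $T$ has no
polar decomposition.
\end{ex}

For matrices, the comparison of $AB$ and $BA$ goes back to Flanders \cite{f}. Indefinite polar decompositions
are treated in \cite{bmrrr,mrr}, and canonical forms for $T^\adj T$ and $TT^\adj$ in \cite{mmx,rw2}. In
Pontryagin spaces, criteria for (p1) were given in \cite{vmrr} when $\ran T$ is closed and zero is not a
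singular critical point. Normal operators were considered in \cite{mrr} and, by means of function models, by
Strauss \cite{s}. We claim no priority for the mere fact that a normal operator may lack a polar
decomposition. Unitary similarity of \emph{cyclic} selfadjoint operators in Pontryagin spaces was characterized
by Jonas, Langer and Textorius \cite{jlt}. The idea of describing a singular critical point by functions which
are not square integrable and by regularized integrals belongs to this theory of models, see also \cite{s2}.
Our criteria do not produce normal forms, and they do not cover the case where zero is an essential critical
point.

\section{On the unitary similarity of selfadjoint operators in Pontryagin spaces}
All spaces are complex and separable, and inner products are linear in the first argument. We use the geometry
of Pontryagin spaces from \cite{b} and the spectral theory from \cite{l}. Let $S$ be selfadjoint in a
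Pontryagin space $\calK$ with $\kappa$ negative squares. Its non-real spectrum consists of finitely many
eigenvalues of finite algebraic multiplicity, and all but finitely many of its real spectral points are of
positive type. The spectral projections $E(\Delta)$ commute with every bounded operator which commutes with the
resolvent. If the closure of $\Delta$ contains only spectral points of positive type, then $E(\Delta)\calK$ is
a Hilbert space.

We call $S$ {\it localized} if it is bounded and all its non-zero spectral points are of positive type. By
means of $E$, every selfadjoint operator splits into a finite-dimensional part, a Hilbert space part, and
finitely many real translates of localized operators. Two operators can be split along the same intervals, and
a unitary similarity respects this splitting. It is therefore enough to classify localized operators.

Let $S$ be localized. Denote by $\calK_c$ the union of the spaces $E(\Delta)\calK$, where $\Delta$ is bounded
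away from zero, and put
$$
\calL:=\overline{\calK_c},\qquad \calN:=\calL\cap\calL^\oc,\qquad \calH:=\calL/\calN,\qquad m:=2\kappa+1.
$$
The space $\calL^\oc$ is the root subspace $\ker S^m$, see \cite{l}, and hence $\ran S^m\subset\calL$. The
closed non-negative subspace $\calL$ is the orthogonal sum of the finite-dimensional neutral space $\calN$ and
a Hilbert space. Consequently, $\calH$ is a Hilbert space and $\calN^\oc=\calL+\calL^\oc$. The operator $S$
induces an injective selfadjoint operator $\hat S$ in $\calH$. We represent it as multiplication by $t$ in
$$
\calH=\int^\oplus\calH(t)\,d\mu(t),
$$
where $\mu$ is a $\sigma$-finite measure on a bounded subset of $\R\setminus\{0\}$. When several operators are
involved we use the same $\mu$ for all of them. We identify $\calK_c$ with the set of those elements of $\calH$
which vanish near zero.

For $f\in\calK$ the vectors $E(\Delta)f$ fit together to a measurable section $\hat f$, which is square
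integrable away from zero. It vanishes if and only if $f\in\calL^\oc$, and $f\mapsto\hat f$ is the quotient map
on $\calL$. Therefore
\begin{equation}\label{e:L2}
\hat f\in\calH\quad\Longleftrightarrow\quad f\in\calN^\oc,
\end{equation}
the map $f\mapsto\hat f$ is bounded from $\calN^\oc$ to $\calH$, and
\begin{equation}\label{e:int}
[f,k]=\int\ip{\hat f}{\hat k}\,d\mu\qquad
\text{if $k\in\calK_c$, or if $f\in\calN^\oc$ and $k\in\calL$.}
\end{equation}
Zero is a {\it singular critical point} of $S$ if the projections $E(\Delta)$ are not uniformly bounded. By
\eqref{e:L2} this happens if and only if $\calN\ne\{0\}$. A bounded operator $B$ which commutes with $S$ leaves
$\calK_c$, $\calL$ and $\calN$ invariant, and it acts on sections as a bounded field $\hat B(t)$. The same
applies to operators which intertwine two localized operators.

We regard $n$-tuples $X=(x_1,\dots,x_n)$ as elements of the Pontryagin space $\calK^n$, in which $S$ acts
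entrywise. For a matrix polynomial $F$ with $n$ rows, $XF$ is the tuple with entries $\sum_iF_{ij}(S)x_i$. Then
$[XF,Y]=[X,YF^*]$, where $F^*(t)=F(\bar t)^*$. We call $F$ {\it Hermitian} if $F=F^*$. The letters $p$ and $r$
stand for polynomials with one column. The section $\hat X(t)$ is viewed as an operator from $\C^n$ to
$\calH(t)$, so that $\ip{\hat X}{\hat Y}=\tr\hat Y^*\hat X$, and the section of $XF$ is $\hat XF$.

A tuple $\Gamma=(f_1,\dots,f_n)$ is called a {\it frame} if the span of its entries contains a negative
definite subspace of dimension $\kappa$. We put
$$
\calC(\Gamma):=\{\Gamma p\}+\calL,\qquad \calG(\Gamma):=\calC(\Gamma)^\oc,
$$
where $p$ runs through all polynomial columns.

\begin{lem}\label{l:frame}
Let $\Gamma$ be a frame. Then $\calC(\Gamma)$ is closed, non-degenerate and $S$-invariant, and
$\calC(\Gamma)\cap\ker S$ is finite-dimensional. The space $\calG(\Gamma)$ is a Hilbert space contained in
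$\ker S$.
\end{lem}
\begin{proof}
As $\ran S^m\subset\calL$, the space $\calL$ has finite codimension in $\calC(\Gamma)$. Hence $\calC(\Gamma)$
is closed, and $\calL\cap\ker S\subset\calN$ gives the statement on the kernel. A closed subspace which
contains a maximal negative subspace is non-degenerate, and its orthogonal complement is a Hilbert space.
Finally, $\calG(\Gamma)\subset\ker S^m$, and a nilpotent selfadjoint operator in a Hilbert space is zero.
\end{proof}

A {\it test space of order $\nu$} for the frame $\Gamma$ is a space
$$
\calX=\spn\{S^kf_j:0\le k<m,\ 1\le j\le n\}+\calG_\nu,
$$
where $\calG_\nu$ is any subspace of $\calG(\Gamma)$ of dimension $\min\{\nu,\dim\calG(\Gamma)\}$. Thus
$\dim\calX\le mn+\nu$. For every $X\in\calK^\nu$ there is a unitary operator $R$ with
\begin{equation}\label{e:test}
R|\calC(\Gamma)=I,\qquad RX\in\calX^\nu+\calL^\nu.
\end{equation}
Indeed, it suffices to rotate the $\calG(\Gamma)$-components of the entries of $X$ into $\calG_\nu$. Such an
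$R$ commutes with $S$ and does not change sections.

Two more facts will be used. First, consider an isometric linear relation between Pontryagin spaces with the
same $\kappa$, whose domain contains a maximal negative subspace. It is an operator and extends to a unitary
operator between the closures of its domain and its range. To see this, split off that negative subspace and
its image; what remains is an isometry between subspaces of Hilbert spaces.

Second, for operators $X$ and $Y$ from $\C^n$ into two Hilbert spaces put
$$
\beta(X,Y)^2:=\|X\|^2+\|Y\|^2-2\|YX^*\|_1,
$$
with the Hilbert--Schmidt norm $\|\cdot\|$ and the trace norm $\|\cdot\|_1$. This is the Bures distance
\cite{bu} of the Gram matrices $X^*X$ and $Y^*Y$. If the two Hilbert spaces have the same dimension, then
\begin{equation}\label{e:bures}
\beta(X,Y)=\min\{\|uX-Y\|:u\text{ unitary}\}.
\end{equation}
The minimum is attained at every unitary extension of the partial isometry in the polar decomposition of
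$YX^*$. This partial isometry has finite rank, so such extensions exist, and for measurable fields they can be
chosen measurably.

We come to the main tool. A {\it quadratic expression} $q$ on $\calK$ consists of a bounded selfadjoint
operator $B$ commuting with $S$, a vector $b\in\calK$, a real number $c$ and a real measurable function
$\hat c$. Its value at $x\in\calK$ and its {\it density} at a section $y$ are
$$
q(x)=[Bx,x]+2\Re[x,b]+c,\qquad \hat q(y)=\ip{\hat By}{y}+2\Re\ip{y}{\hat b}+\hat c .
$$
In all applications $c$ is a sum of inner products and $\hat c$ is the corresponding sum of pointwise inner
products of sections. We say that $q$ is {\it admissible at $x$} if the section of $Bx+b$ belongs to $\calH$.
Let $\calQ$ be a real linear space of quadratic expressions. A vector $x$ is called {\it balanced} for $\calQ$
if for every $q\in\calQ$ which is admissible at $x$ the function $\hat q(\hat x)$ is integrable and
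$$
q(x)=\int\hat q(\hat x)\,d\mu.
$$

\begin{lem}\label{l:balance}
Let $x$ be balanced for $\calQ$. Then the following holds.
\begin{itemize}
\item[(i)] Every vector in $x+\calL$ is balanced for $\calQ$.
\item[(ii)] Let $y$ be a section with $y-\hat x\in\calH$ and $\hat q(y)=0$ a.e.\ for every $q\in\calQ$. Then
there is $x'\in x+\calL$ with section $y$ such that $q(x')=0$ for all $q\in\calQ$.
\end{itemize}
\end{lem}
\begin{proof}
(i) Let $k\in\calL$. Since $Bk\in\calL$, the same expressions are admissible at $x$ and at $x+k$. For these,
\eqref{e:L2} and \eqref{e:int} give
$$
q(x+k)-q(x)=2\Re[Bx+b,k]+[Bk,k]=\int\big(\hat q(\hat x+\hat k)-\hat q(\hat x)\big)\,d\mu,
$$
where the integral converges absolutely.

(ii) By (i) we may assume that $\hat x=y$. Then $q(x)=0$ for all admissible $q\in\calQ$. In view of
\eqref{e:L2}, the real linear functional $q\mapsto q(x)$ thus vanishes on the kernel of the map
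$$
\calQ\to\calK/\calN^\oc,\qquad q\mapsto Bx+b+\calN^\oc.
$$
The space $\calK/\calN^\oc$ is finite-dimensional and in duality with $\calN$. Hence there is $z\in\calN$ with
$q(x)=-2\Re[Bx+b,z]$ for all $q\in\calQ$. As $\calN$ is neutral and $B$-invariant, $[Bz,z]=0$, and so
$q(x+z)=0$. Since $\hat z=0$, we can take $x'=x+z$.
\end{proof}

\begin{thm}\label{t:similar}
Let $S$ and $S'$ be localized operators in Pontryagin spaces $\calK$ and $\calK'$ with the same number of
negative squares. Fix a frame $\Gamma\in\calK^n$ and a test space $\calX\subset\calK'$ of order $n$. Then $S$
and $S'$ are unitarily similar if and only if $\hat S$ and $\hat S'$ are unitarily similar,
$\dim\ker S=\dim\ker S'$, and there is $X\in\calX^n$ such that
\begin{itemize}
\item[(a)] $\int\beta(\hat\Gamma,\hat X)^2\,d\mu<\infty$;
\item[(b)] for every Hermitian matrix polynomial $F$ with $\int\|\hat XF\|^2\,d\mu<\infty$ we have
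$$
[XF,X]-[\Gamma F,\Gamma]=\int\big(\ip{\hat XF}{\hat X}-\ip{\hat\Gamma F}{\hat\Gamma}\big)\,d\mu,
$$
with an absolutely convergent integral.
\end{itemize}
\end{thm}
\begin{proof}
Condition (b) says that $X$ is balanced for the expressions $q_F(X)=[XF,X]-[\Gamma F,\Gamma]$ on $\calK'^n$.

Let $US=S'U$ with $U$ unitary. The conditions on $\hat S$ and on the kernels are clear. By \eqref{e:test} we
may assume that $U\Gamma=X+K$ with $X\in\calX^n$ and $K\in\calL'^n$. Then
$\beta(\hat\Gamma,\hat X)\le\|\hat U\hat\Gamma-\hat X\|=\|\hat K\|$, which gives (a). All $q_F$ and their
densities vanish at $U\Gamma$, so (b) follows from Lemma \ref{l:balance}(i).

Conversely, we have $\dim\calH(t)=\dim\calH'(t)$ a.e. By (a) and \eqref{e:bures} there is a measurable unitary
field $u$ with $u\hat\Gamma-\hat X\in\calH'^n$. The densities of all $q_F$ vanish at $u\hat\Gamma$. By Lemma
\ref{l:balance}(ii) we can change $X$ by an element of $\calL'^n$ so that
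$$
\hat X=u\hat\Gamma,\qquad [XF,X]=[\Gamma F,\Gamma]
$$
for all Hermitian $F$, and then for all $F$ by linearity. In particular, $[Xp,Xr]=[\Gamma p,\Gamma r]$, and $X$
is a frame. Together with \eqref{e:int} this shows that
$$
\Gamma p+k\mapsto Xp+uk,\qquad k\in\calK_c,
$$
is isometric. It extends to a unitary operator from $\calC(\Gamma)$ onto $\calC(X)$ which intertwines $S$ and
$S'$. The parts of the kernels in these two spaces therefore have the same dimension, which is finite by Lemma
\ref{l:frame}. Hence $\dim\calG(\Gamma)=\dim\calG(X)$. Any unitary operator between these Hilbert spaces
completes the similarity.
\end{proof}

\begin{rem}\label{r:finite}
If $F$ is divisible by $t^{2m}$, then both terms on the left hand side of (b) can be written as inner products
of elements of $\calL^n$ or $\calL'^n$, and (b) holds by \eqref{e:int}. So only polynomials of degree less than
$2m$ matter, and (b) amounts to finitely many identities. The same remark applies to Theorems \ref{t:pairs} and
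\ref{t:polar} below.
\end{rem}

\section{Polar decompositions and the operators $T^\adj T$ and $TT^\adj$}
In this section $T$ acts from a Krein space $\calK_1$ to a Krein space $\calK_2$, and
$$
S_1:=T^\adj T,\qquad S_2:=TT^\adj.
$$
The unitary operators in (p1)--(p3) now map $\calK_1$ onto $\calK_2$. We consider two situations:
\begin{itemize}
\item[(k1)] $\calK_1$ and $\calK_2$ are Pontryagin spaces, and $T$ is closed and densely defined;
\item[(k2)] $T$ is bounded, and $(-\infty,0]$ is of type $\pi_+$ with respect to $S_1$ and $S_2$.
\end{itemize}
The last condition means that $\liminf\,[x_n,x_n]>0$ whenever $\la\le0$, $\|x_n\|=1$, $x_n\to0$ weakly and
$(S_j-\la)x_n\to0$. It implies that $S_j$ has a local spectral function on a neighborhood of $(-\infty,0]$
whose spectral subspaces are Pontryagin spaces, see \cite{ajt,bpt} and \cite[Section 2]{prw}. We call $T$ {\it
reduced} if it is a bounded operator between Pontryagin spaces and $S_1$, $S_2$ are localized with spectra in
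$[0,\infty)$.

\begin{prop}\label{p:reduce}
Assume {\rm (k1)} or {\rm (k2)}, and let $\delta>0$ be small. Then $T=T_-\oplus T_0\oplus T_+$ with respect to
the spectral subspaces of $S_1$ and $S_2$ for $(-\infty,0)$, for $[0,\delta]$, and for the rest of the
spectrum. Here $T_-$ acts between finite-dimensional spaces and $T_0$ is reduced. Each of {\rm (p1)--(p3)}
holds for $T$ if and only if it holds for both $T_-$ and $T_0$.
\end{prop}
\begin{proof}
The operator
$$
D=\begin{pmatrix}0&T^\adj\\T&0\end{pmatrix}
$$
is selfadjoint in $\calK_1\oplus\calK_2$, and $D^2=S_1\oplus S_2$. Under (k1) the non-real spectrum of $D$ is
finite, so $D^2$ is selfadjoint with non-empty resolvent set. In both cases the resolvent of $D$ commutes with
the spectral projections of $D^2$ for intervals near $(-\infty,0]$. Hence $T$ intertwines the corresponding
projections $E_1(\Delta)$ and $E_2(\Delta)$. The negative indices of their ranges are bounded by some numbers
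$\kappa_1$ and $\kappa_2$.

For a compact interval $\Delta\subset(-\infty,0)$ the operator $T(-S_1)^{-1/2}$ maps $E_1(\Delta)\calK_1$ onto
$E_2(\Delta)\calK_2$ and reverses the sign of the inner product. Thus both spaces have dimension at most
$\kappa_1+\kappa_2$, and the negative spectra consist of finitely many eigenvalues of finite algebraic
multiplicity. It remains to choose $\delta$ so that $(0,\delta]$ is of positive type for $S_1$ and $S_2$.

The two products of $T_+$ have no spectrum in $(-\infty,0]$. If $T_+$ is bounded, then the principal square
root $A$ of $T_+^\adj T_+$ is selfadjoint and $T_+A^{-1}$ is unitary. If $T_+$ is unbounded, we first split off
the spectral subspaces for $(R,\infty)$ with $R$ large. They are Hilbert spaces, between which $T$ is boundedly
invertible. So $T_+$ always satisfies (p1). Finally, the unitary operators in (p1)--(p3) intertwine $S_1$ and
$S_2$, and hence respect the decomposition.
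\end{proof}

We first ask which pairs $(S_1,S_2)$ occur in Pontryagin spaces. As in Proposition \ref{p:reduce}, the question
splits along the spectrum. The unbounded parts are Hilbert space operators and only have to be unitarily
similar. For bounded and boundedly invertible $S_1$, $S_2$ the equations $T^\adj T=S_1$, $TT^\adj=S_2$ say that
$T$ is a unitary operator from $(\calK_1,[S_1\cdot,\cdot])$ onto $\calK_2$ with $TS_1=S_2T$. This case is
decided by Theorem \ref{t:similar}. The next theorem treats the remaining part at zero.

\begin{thm}\label{t:pairs}
Let $S_1$ and $S_2$ be localized operators in Pontryagin spaces $\calK_1$ and $\calK_2$, with spectra in
$[0,\infty)$. Fix frames $\Gamma_j\in\calK_j^{n_j}$, and test spaces $\calX_1$, $\calX_2$ for them of orders
$n_2$, $n_1$, respectively. There is a bounded operator $T$ with $T^\adj T=S_1$ and $TT^\adj=S_2$ if and only
if $\hat S_1$ and $\hat S_2$ are unitarily similar and there are $X_1\in\calX_1^{n_2}$, $X_2\in\calX_2^{n_1}$
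such that
\begin{itemize}
\item[(a)] $\int\beta\big((\sqrt t\,\hat\Gamma_1,\hat X_1),(\hat X_2,\sqrt t\,\hat\Gamma_2)\big)^2\,d\mu<\infty$;
\item[(b)] $(X_1,X_2)$ is balanced for the expressions
\begin{align*}
&[X_2F_1,X_2]-[S_1\Gamma_1F_1,\Gamma_1]+[X_1F_2,X_1]-[S_2\Gamma_2F_2,\Gamma_2]\\
&\qquad+2\Re\big([X_2,\Gamma_2F_3]-[\Gamma_1,X_1F_3]\big),
\end{align*}
where $F_1,F_2,F_3$ are matrix polynomials and $F_1,F_2$ are Hermitian.
\end{itemize}
Such an expression is admissible if and only if $\hat X_2F_1+\hat\Gamma_2F_3$ and
$\hat X_1F_2-\hat\Gamma_1F_3^*$ are square integrable.
\end{thm}
\begin{proof}
Suppose that $T$ exists. It intertwines $S_1$ and $S_2$, and $\hat T=\sqrt t\,u$ with a unitary field $u$. So
$\hat S_1$ and $\hat S_2$ are unitarily similar. Replacing $T$ by $R_2TR_1^{-1}$ with $R_j$ as in
\eqref{e:test}, we may assume that $T^\adj\Gamma_2\in X_1+\calL_1^{n_2}$ and $T\Gamma_1\in X_2+\calL_2^{n_1}$
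with $X_1$, $X_2$ in the test spaces. Then (a) follows from \eqref{e:bures}. The expressions in (b) and their
densities vanish at $(T^\adj\Gamma_2,T\Gamma_1)$, and Lemma \ref{l:balance}(i) gives (b).

Conversely, by (a) there is a measurable unitary field $u$ such that
$$
y:=(\sqrt t\,u^*\hat\Gamma_2,\ \sqrt t\,u\hat\Gamma_1)
$$
differs from $(\hat X_1,\hat X_2)$ by a square integrable section. All densities in (b) vanish at $y$. Applying
Lemma \ref{l:balance}(ii) in $\calK_1^{n_2}\oplus\calK_2^{n_1}$, we obtain new tuples $X_1$, $X_2$ with section
$y$ and with
\begin{gather*}
[X_2p,X_2p']=[S_1\Gamma_1p,\Gamma_1p'],\qquad [X_1r,X_1r']=[S_2\Gamma_2r,\Gamma_2r'],\\
[X_2p,\Gamma_2r]=[\Gamma_1p,X_1r]
\end{gather*}
for all polynomial columns $p,p',r,r'$. For $k_j\in\calK_{j,c}$ put
\begin{align*}
T(\Gamma_1p+X_1r+k_1)&:=X_2p+S_2\Gamma_2r+\sqrt t\,uk_1,\\
T^\sharp(X_2p+\Gamma_2r+k_2)&:=S_1\Gamma_1p+X_1r+\sqrt t\,u^*k_2.
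\end{align*}
The arguments range over dense subspaces $\calD_1$ of $\calC_1:=\calC(\Gamma_1,X_1)$ and $\calD_2$ of
$\calC_2:=\calC(X_2,\Gamma_2)$. The three identities above and \eqref{e:int} give $[Tf,g]=[f,T^\sharp g]$ for
$f\in\calD_1$, $g\in\calD_2$. Since $\calC_1$ and $\calC_2$ are non-degenerate, $T$ and $T^\sharp$ are well
defined. By construction, $T^\sharp T=S_1$ on $\calD_1$ and $TT^\sharp=S_2$ on $\calD_2$.

Let $e_1,\dots,e_{\kappa_2}\in\calD_2$ span a maximal negative subspace, with $[e_i,e_j]=-\delta_{ij}$. In the
associated Hilbert norm we have
$$
\|Tf\|^2=[Tf,Tf]+2\sum_i|[Tf,e_i]|^2=[S_1f,f]+2\sum_i|[f,T^\sharp e_i]|^2.
$$
Hence $T$ extends to a bounded operator from $\calC_1$ to $\calC_2$, whose adjoint extends $T^\sharp$. By Lemma
\ref{l:frame}, $S_j$ vanishes on $\calC_j^\oc$. So we finish by setting $T=0$ on $\calC_1^\oc$.
\end{proof}

We turn to polar decompositions. By Proposition \ref{p:reduce} and the finite-dimensional result of \cite{mrr}
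quoted in the introduction, only reduced operators have to be considered. For such $T$ we identify $\calH_1(t)$
and $\calH_2(t)$ by the unitary field $t^{-1/2}\hat T(t)$. Then both $T$ and $T^\adj$ act on sections as
multiplication by $\sqrt t$.

\begin{thm}\label{t:polar}
Let $T$ be reduced, and let $\calK_1$ and $\calK_2$ have the same number of negative squares. Fix a frame
$\Gamma\in\calK_1^n$, and a test space $\calX\subset\calK_2$ of order $n$ for a frame which contains the
entries of $T\Gamma$. Then $T$ admits a polar decomposition if and only if $\dim\ker T=\dim\ker T^\adj$ and
there is $X\in\calX^n$ such that
\begin{itemize}
\item[(a)] $\int\big(\|\hat\Gamma\|^2+\|\hat X\|^2-\|\hat\Gamma\hat X^*+\hat X\hat\Gamma^*\|_1\big)\,d\mu<\infty$;
\item[(b)] $X$ is balanced for the expressions
$$
[XF_1,X]-[\Gamma F_1,\Gamma]+2\Im[T\Gamma F_2,X],
$$
where $F_1$ and $F_2$ are Hermitian matrix polynomials.
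\end{itemize}
Such an expression is admissible if and only if $\hat XF_1-i\sqrt t\,\hat\Gamma F_2$ is square integrable.
\end{thm}
\begin{proof}
For a selfadjoint unitary operator $v$ in $\calH_1(t)$ we have
$$
\|v\hat\Gamma-\hat X\|^2=\|\hat\Gamma\|^2+\|\hat X\|^2-\tr\big(v(\hat\Gamma\hat X^*+\hat X\hat\Gamma^*)\big).
$$
So the integrand in (a) is the minimum of $\|v\hat\Gamma-\hat X\|^2$ over all such $v$. It is attained at the
sign of $\hat\Gamma\hat X^*+\hat X\hat\Gamma^*$, taken to be $1$ on the kernel, which depends measurably on
$t$.

Let $T=UA$. Then $\ker T^\adj=U\ker T$, the operator $U$ intertwines $S_1$ and $S_2$, and $A$ commutes with
$S_1=A^2$. The unitary field $\hat U=\sqrt t\,\hat A^{-1}$ is selfadjoint. Since
$[T\Gamma F_2,U\Gamma]=[A\Gamma F_2,\Gamma]$ is real, the expressions in (b) vanish at $U\Gamma$, and so do
their densities. The same is true at $RU\Gamma$ with $R$ as in \eqref{e:test}, because $R$ fixes $T\Gamma F_2$.
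Writing $RU\Gamma=X+K$ with $X\in\calX^n$ and $K\in\calL_2^n$, we obtain (a), and (b) by Lemma
\ref{l:balance}(i).

Conversely, let $v$ be the minimizing field. Then $v\hat\Gamma-\hat X$ is square integrable, and the densities
in (b) vanish at $v\hat\Gamma$. Lemma \ref{l:balance}(ii) provides a new tuple $X$ with $\hat X=v\hat\Gamma$ at
which all the expressions vanish. By linearity this means that
$$
[Xp,Xr]=[\Gamma p,\Gamma r],\qquad [T\Gamma p,Xr]=[Xp,T\Gamma r].
$$
It follows that $[T^\adj Xp,T^\adj Xr]=[S_2Xp,Xr]=[T\Gamma p,T\Gamma r]$. These identities and \eqref{e:int}
show that
$$
U_0(\Gamma p+T^\adj Xr+k):=Xp+T\Gamma r+vk,\qquad k\in\calK_{1,c},
$$
is isometric. It extends to a unitary operator from $\calC_1:=\calC(\Gamma,T^\adj X)$ onto
$\calC_2:=\calC(X,T\Gamma)$. We have $T\calC_1\subset\calC_2$ and $T^\adj\calC_2\subset\calC_1$. For
$f=\Gamma p+T^\adj Xr+k$,
$$
U_0^{-1}Tf=T^\adj Xp+S_1\Gamma r+\sqrt t\,vk=T^\adj U_0f.
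$$
Hence $A_0:=U_0^{-1}T|\calC_1$ is selfadjoint.

By Lemma \ref{l:frame} the spaces $\calG_j:=\calC_j^\oc$ are Hilbert spaces contained in $\ker S_j$. As $T$
maps $\calG_1$ into $\calG_2$ and $[Tg,Tg]=[S_1g,g]=0$ there, $T$ vanishes on $\calG_1$. Likewise, $T^\adj$
vanishes on $\calG_2$. Thus
$$
\ker T=\ker A_0\oplus\calG_1,\qquad \ker T^\adj=U_0\ker A_0\oplus\calG_2,
$$
where $\ker A_0$ is finite-dimensional. We conclude that there is a unitary operator $U_1:\calG_1\to\calG_2$,
and $T=(U_0\oplus U_1)(A_0\oplus0)$.
\end{proof}

The next criterion involves no spectral data. Its proof adapts a square root argument familiar from matrix
theory.

\begin{thm}\label{t:p2}
Under {\rm (k1)} or {\rm (k2)} the conditions {\rm (p1)} and {\rm (p2)} are equivalent.
\end{thm}
\begin{proof}
By Proposition \ref{p:reduce} we may assume that $T$ is a bounded operator between Pontryagin spaces. Let
$T=UT^\adj V$, and put $B:=V^{-1}T$ and $Y:=U^{-1}V$. Then $B^\adj=T^\adj V=YB$. Taking adjoints gives
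$B=YBY^{-1}$, so the unitary operator $Y$ commutes with $B$.

Choose a closed arc of the unit circle which is of positive type for $Y$. Its spectral subspace is a Hilbert
space, on which $Y$ has a unitary square root given by the Borel calculus. On the orthogonal complement the
spectrum of $Y$ omits the interior of the arc and has only finitely many points off the circle. Hence it omits
a ray from the origin. The branch $w$ of the square root off this ray satisfies
$\overline{w(1/\bar z)}\,w(z)=1$, and so it defines a unitary square root there. Altogether we obtain a unitary
operator $W$ with $W^2=Y$ which commutes with $B$. Now $(WB)^\adj=YBW^{-1}=WB$, and $T=(VW^{-1})(WB)$.
\end{proof}

The following theorem shows exactly how far the finite-dimensional criterion reaches.

\begin{thm}\label{t:dichotomy}
Assume {\rm (k1)} or {\rm (k2)}, and let $T^\adj T$ and $TT^\adj$ be unitarily similar.
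\begin{itemize}
\item[(i)] If zero is not a singular critical point of $T^\adj T$, then $T$ admits a polar decomposition.
\item[(ii)] If zero is a singular critical point of $T^\adj T$, then there are bounded operators $K$ of
arbitrarily small norm such that $\tilde T=T+K$ satisfies
$$
\tilde T^\adj\tilde T=T^\adj T,\qquad \tilde T\tilde T^\adj=TT^\adj,
$$
and admits no polar decomposition.
\end{itemize}
\end{thm}
\begin{proof}
The part $T_-$ admits a polar decomposition by \cite{mrr}. By Proposition \ref{p:reduce} we may therefore
assume that $T$ is reduced. Let $VS_1=S_2V$ with $V$ unitary, and write $S:=S_1$, $\calK:=\calK_1$. Then
$N:=V^{-1}T$ belongs to the set $\frN$ of all bounded operators $M$ in $\calK$ with
$$
M^\adj M=MM^\adj=S.
$$
It suffices to prove the statements for $N$. Note that all elements of $\frN$ commute with $S$.

(i) Here $\calN=\{0\}$, and $\calK=\calL\oplus\calL^\oc$ reduces $N$. In the Hilbert space $\calL$ the normal
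operator $N$ has a polar decomposition. Let $N'$ be the part of $N$ in $\calL^\oc=\ker S^m$. The selfadjoint
operator $\left(\begin{smallmatrix}0&N'^\adj\\N'&0\end{smallmatrix}\right)$ is nilpotent, so it has finite rank
by Lemma \ref{l:frame}. The sum of $\ran N'$, $\ran N'^\adj$ and a maximal negative subspace of $\calL^\oc$ is
finite-dimensional, non-degenerate and reduces $N'$. On this sum we apply \cite{mrr}, and on its orthogonal
complement $N'$ is zero.

(ii) Now $\calN\neq\{0\}$. Let $\calY$ be a complement of $\calN^\oc$ with basis $f_1,\dots,f_d$, and let $\Pi$
be the projection onto $\calY$ along $\calN^\oc$. Then $\ran\Pi^\adj=\calN$. For intervals $\Delta_j$ bounded
away from zero we write $E_j:=E(\Delta_j)$ and $\|g\|_j^2:=[E_jg,g]$. Since $\hat f_1\notin\calH$, we can
choose such intervals, pairwise disjoint, with
$$
\Delta_j\subset(0,4^{-j}),\qquad \rho_j:=\max_i\|f_i\|_j\ge1 .
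$$
Passing to a subsequence, we have $\rho_j=\|f\|_j$ for one fixed vector $f$ among the $f_i$. There is a
constant $C$ such that
\begin{equation}\label{e:norms}
\|g\|_j\le C\rho_j\|g\|\quad(g\in\calK),\qquad \|g\|_j\le C\|g\|\quad(g\in\calN^\oc).
\end{equation}
Moreover, $\|g\|_j\to0$ for $g\in\calN^\oc$.

{\it Step 1.} Let $M\in\frN$ and let $J$ be an infinite set of indices. For $j\in J$ let $W_j$ be a unitary
operator in the Hilbert space $E_j\calK$ which commutes with $S$ and satisfies $\|W_j-I\|\le2/\rho_j$. We claim
that arbitrarily close to $M$ there is $\tilde M\in\frN$ with
\begin{equation}\label{e:rot}
\tilde ME_j=MW_jE_j\quad\text{for all large }j\in J,\qquad \tilde ME_j=ME_j\quad\text{for }j\notin J.
\end{equation}

Put $K_j:=M(W_j-I)E_j$. The norm of $M$ in the Hilbert space $E_j\calK$ is at most $2^{-j}$, so
$$
|[K_jg,g']|\le2^{1-j}\rho_j^{-1}\|g\|_j\|g'\|_j.
$$
We write $K_j=K_j'+K_j''$ with $K_j'':=\Pi^\adj K_j\Pi$. Then
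$$
[K_j'g,g']=[K_j(I-\Pi)g,g']+[K_j\Pi g,(I-\Pi)g'],
$$
and \eqref{e:norms} yields $\|K_j'\|\le C'2^{-j}$. The operators $K_j'$ and $K_j'^\adj$ have ranges in $\calL$.
The operators $K_j''$ need not be small, but they lie in the finite-dimensional space
$$
\calF:=\{Y:\ran Y\subset\calN,\ Y\calN^\oc=\{0\}\},
$$
which is closed under taking adjoints. Define
\begin{align*}
\Phi(L)&:=(L^\adj L-S,\ LL^\adj-S),\\
\Lambda(Y)&:=(M^\adj Y+Y^\adj M,\ MY^\adj+YM^\adj).
\end{align*}
Every element of $\calF$ vanishes on $\calL$. Hence, if $Y\in\calF$ and the ranges of $K'$ and $K'^\adj$ lie in
$\calL$, then
\begin{equation}\label{e:affine}
\Phi(M+K'+Y)=\Phi(M+K')+\Lambda(Y).
\end{equation}
For a finite set $J'\subset J$ the operator $M+\sum_{J'}K_j$ is the product of $M$ and a unitary operator
commuting with $S$, so it belongs to $\frN$. By \eqref{e:affine}, $\Phi(M+\sum_{J'}K_j')$ lies in
$\Lambda(\calF)$. This real linear space is finite-dimensional, and hence closed. Thus it also contains
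$\Phi(M+K')$, where
$$
K':=\sum_{j\in J,\ j\ge j_0}K_j'.
$$
Choose $Y\in\calF$ with $\Lambda(Y)=-\Phi(M+K')$ by means of a fixed linear right inverse of $\Lambda$. Then
$\tilde M:=M+K'+Y\in\frN$, and $\tilde M\to M$ as $j_0\to\infty$. The elements of $\calF$ vanish on each
$E_j\calK$, which gives \eqref{e:rot}.

{\it Step 2.} For $M\in\frN$ and $g\in\calK$ put
$$
a_j(M,g):=\rho_j^{-1}\Im[MS^{-1/2}E_jf,g].
$$
This is real linear in $g$. As $MS^{-1/2}$ is unitary in $E_j\calK$, we have $|a_j(M,g)|\le\|g\|_j$. Therefore
\begin{equation}\label{e:aj}
a_j(M,g)-a_j(M,\Pi g)\to0\quad\text{as }j\to\infty.
\end{equation}
Suppose that $M\in\frN$ has a polar decomposition $M=UA$. Then $v_j:=AS^{-1/2}$ is selfadjoint and unitary in
$E_j\calK$, and $a_j(M,Uf)=\rho_j^{-1}\Im[v_jE_jf,f]=0$. Given an infinite set $J$, we apply Step 1 to
$$
W_j:=\cos\theta_j+i\sin\theta_j\,v_j,\qquad \sin\theta_j=1/\rho_j,\quad 0<\theta_j\le\pi/2.
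$$
Since $v_jW_j=\cos\theta_j\,v_j+i\sin\theta_j$, for large $j\in J$ we obtain
$$
a_j(\tilde M,Uf)=\rho_j^{-1}\sin\theta_j\,\|f\|_j^2=1.
$$
By \eqref{e:aj} the vector $g:=\Pi Uf\in\calY$ satisfies
\begin{equation}\label{e:sep}
a_j(M,g)\to0\quad(j\to\infty),\qquad a_j(\tilde M,g)\to1\quad(j\to\infty,\ j\in J).
\end{equation}

{\it Step 3.} Fix disjoint infinite sets of indices $J_1,\dots,J_{2d+1}$ and put $N_0:=N$. As long as $l\le2d$
and $N_l$ admits a polar decomposition, Step 2 with $M=N_l$ and $J=J_{l+1}$ produces $N_{l+1}:=\tilde M$, as
close to $N_l$ as we wish, and a vector $g_l\in\calY$ satisfying \eqref{e:sep}. Consider the real linear spaces
$\calY_0:=\calY$ and
$$
\calY_l:=\{g\in\calY:a_j(N_l,g)\to0\text{ as }j\to\infty,\ j\in J_1\cup\dots\cup J_l\}.
$$
By \eqref{e:rot} we have $\calY_{l+1}\subset\calY_l$, and by \eqref{e:sep} we have
$g_l\in\calY_l\setminus\calY_{l+1}$. The real dimension of $\calY$ is $2d$, so there cannot be $2d+1$ such
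steps. Hence one of $N_0,\dots,N_{2d}$ admits no polar decomposition.
\end{proof}

\begin{cor}
Let $\calK$ be a Krein space. Then {\rm (p3)} implies {\rm (p1)} for all bounded operators in $\calK$ if and
only if $\calK$ is finite-dimensional or definite.
\end{cor}
\begin{proof}
A change of sign of the inner product affects neither (p1) nor (p3). So the sufficiency follows from Theorem
\ref{t:dichotomy}(i). In the remaining cases we may assume that the space of Example \ref{e:one} is an
orthogonal summand of $\calK$. Extend the operator $T$ of that example by $cI$, with $c>0$ and
$c^2\notin\sigma(T^\adj T)$. The extension is normal. Its unitary polar factor would commute with
$T^\adj T\oplus c^2I$ and would thus give a polar decomposition of $T$.
\end{proof}

\begin{rem}
Without (k1) or (k2) even Theorem \ref{t:p2} fails. This is seen by the method of \cite{hls}. Let $B$ be the
bilateral weighted shift in $\ell^2(\mathbb Z)$ with weights $1$ for $n<0$ and $2$ for $n\ge0$. Equip
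$\ell^2(\mathbb Z)^2$ with the inner product $[(x,y),(x',y')]=\ip{x}{y'}+\ip{y}{x'}$, and let $T=B\oplus I$.
Then $T^\adj=I\oplus B^*$, so $T$ is normal and invertible, and (p2) holds with $U=T(T^\adj)^{-1}$ and $V=I$.
For $|\la|=3/2$ the eigenspace of $T^\adj T=B\oplus B^*$ at $\la$ is one-dimensional and depends continuously
on $\la$. A square root of $T^\adj T$ would act on these eigenspaces by a continuous branch of $\sqrt\la$ on a
circle around zero. Hence (p1) does not hold.
\end{rem}

Our last example is a family of operators with a singular critical point for which the criteria can be
evaluated completely.

\begin{ex}
Let $\calK$ be the space \eqref{e:pi1}, let $\tau\in\C$, and let $s=(s_n)$ be a sequence strictly decreasing to
zero. Take complex sequences $g,h\notin\ell^2$ with $sg,sh\in\ell^2$, and put
$$
T(a,x,b)=(\ip{x}{sh}+\tau b,\;sx+bsg,\;0).
$$
The adjoint is obtained by interchanging $g$ and $h$ and conjugating $\tau$. The operator $T$ is compact and
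reduced, and the non-zero eigenvalues $s_n^2$ of $S_1$ and $S_2$ are simple. With the counting measure on these
eigenvalues, the section of $(a,x,b)$ is $x+bg$ for $S_1$ and $x+bh$ for $S_2$. For both operators
$\calL=\{b=0\}$, and $\calN=\C\times\{0\}\times\{0\}$ is the kernel of each of $T$, $T^\adj$, $S_1$ and $S_2$.

The vector $f=(-1,0,1)$ is a frame. The conditions in Theorems \ref{t:similar} and \ref{t:polar} depend on $X$
only modulo $\calL$, so we may take $X=cf$ with $c\in\C$. In both theorems (a) forces $c\ne0$, and then
admissibility means $F(0)=0$ and $F_1(0)=0$, respectively. The ranges of $T$ and $T^\adj$ lie in $\calL$.
Hence, by \eqref{e:int}, all identities in (b) hold automatically, except for the one with $F_2=1$. We find
that $T^\adj T$ and $TT^\adj$ are unitarily similar if and only if
$$
\sum_n\big(|g_n|-|ch_n|\big)^2<\infty
$$
for some $c$, whereas $T$ admits a polar decomposition if and only if
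$$
\sum_n\min_\pm|g_n\pm ch_n|^2<\infty\qquad\text{and}\qquad
\Im(\bar c\tau)=\sum_ns_n\Im\big(\bar c\,g_n\overline{h_n}\big)
$$
for some $c$. In Example \ref{e:one} we have $g_n=h_n=1$ and $\tau=i$. The first of these two conditions then
forces $c=\pm1$, and the second one fails. For $g_n=1$ and $h_n=i^n$ the products are again unitarily similar,
but already the first condition fails. So both obstructions in Theorem \ref{t:polar} occur, and neither of them
can be seen from the unitary similarity classes of $T^\adj T$ and $TT^\adj$.
\end{ex}

\begin{thebibliography}{99}

\bibitem{ajt} T.Ya.\ Azizov, P.\ Jonas, C.\ Trunk, {\it Spectral points of type $\pi_+$ and $\pi_-$ of
self-adjoint operators in Krein spaces}, J.\ Funct.\ Anal.\ {\bf 226} (2005), 114--137.

\bibitem{bpt} J.\ Behrndt, F.\ Philipp, C.\ Trunk, {\it Properties of the spectrum of type $\pi_+$ and type
$\pi_-$ of self-adjoint operators in Krein spaces}, Methods Funct.\ Anal.\ Topology {\bf 12} (2006), 326--340.

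\bibitem{b} J.\ Bogn\'ar, {\it Indefinite Inner Product Spaces}, Springer, 1974.

\bibitem{bmrrr} Y.\ Bolshakov, C.V.M.\ van der Mee, A.C.M.\ Ran, B.\ Reichstein, L.\ Rodman, {\it Polar
decompositions in finite dimensional indefinite scalar product spaces: general theory}, Linear Algebra Appl.\
{\bf 261} (1997), 91--141.

\bibitem{bu} D.\ Bures, {\it An extension of Kakutani's theorem on infinite product measures to the tensor
product of semifinite $w^*$-algebras}, Trans.\ Amer.\ Math.\ Soc.\ {\bf 135} (1969), 199--212.

\bibitem{f} H.\ Flanders, {\it Elementary divisors of $AB$ and $BA$}, Proc.\ Amer.\ Math.\ Soc.\ {\bf 2}
(1951), 871--874.

\bibitem{hls} P.R.\ Halmos, G.\ Lumer, J.J.\ Sch\"affer, {\it Square roots of operators}, Proc.\ Amer.\ Math.\
Soc.\ {\bf 4} (1953), 142--149.

\bibitem{jlt} P.\ Jonas, H.\ Langer, B.\ Textorius, {\it Models and unitary equivalence of cyclic selfadjoint
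operators in Pontrjagin spaces}, Oper.\ Theory Adv.\ Appl.\ {\bf 59} (1992), 252--284.

\bibitem{l} H.\ Langer, {\it Spectral functions of definitizable operators in Krein spaces}, Lecture Notes in
Math.\ {\bf 948}, Springer, 1982, 1--46.

\bibitem{vmrr} C.V.M.\ van der Mee, A.C.M.\ Ran, L.\ Rodman, {\it Polar decompositions and related classes of
operators in spaces $\Pi_\kappa$}, Integral Equations Operator Theory {\bf 44} (2002), 50--70.

\bibitem{mmx} C.\ Mehl, V.\ Mehrmann, H.\ Xu, {\it Structured decompositions for matrix triples: SVD-like
concepts for structured matrices}, Oper.\ Matrices {\bf 3} (2009), 303--356.

\bibitem{mrr} C.\ Mehl, A.C.M.\ Ran, L.\ Rodman, {\it Polar decompositions of normal operators in indefinite
inner product spaces}, Oper.\ Theory Adv.\ Appl.\ {\bf 162} (2006), 277--292.

\bibitem{prw} F.\ Philipp, A.C.M.\ Ran, M.\ Wojtylak, {\it Local definitizability of $T^\adj T$ and
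$TT^\adj$}, arXiv:1004.1584.

\bibitem{rw} A.C.M.\ Ran, M.\ Wojtylak, {\it Analysis of spectral points of the operators $T^\adj T$ and
$TT^\adj$ in a Krein space}, Integral Equations Operator Theory {\bf 63} (2009), 263--280.

\bibitem{rw2} A.C.M.\ Ran, M.\ Wojtylak, {\it The pair of operators $T^\adj T$ and $TT^\adj$: $J$-dilations and
canonical forms}, Integral Equations Operator Theory {\bf 68} (2010), 313--335.

\bibitem{s} V.\ Strauss, {\it On models of function type for a special class of normal operators in Krein
spaces and their polar representation}, Methods Funct.\ Anal.\ Topology {\bf 13} (2007), 67--82.

\bibitem{s2} V.\ Strauss, {\it Models of self-adjoint and unitary operators in Pontryagin spaces}, Contemp.\
Math.\ Fundam.\ Directions {\bf 68} (2022), 522--552.

\end{thebibliography}

\end{document}
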